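\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\sw}[1]{{}_{\Subset}#1}
\newcommand{\cM}{{\mathcal M}}

\title{Quotient Complexity of Subword-Closure over~Alphabets of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The subword-closure of a language is the set of all subsequences of its words.
Let $f(n,k)$ be the largest quotient complexity (state complexity) of the
subword-closure of a $k$-letter language with at most $n$ quotients.
It is known that $f(n,k)=2^{n-2}+1$ for $k\ge n-2$, while for fixed $k$
the known bounds leave a gap between $2^{\Omega(\sqrt n)}$ and $2^{O(n)}$,
and a wider one for $k=2$. We prove that, for every fixed $k\ge2$,
\[
 \log f(n,k)\sim \frac{1}{\sqrt[k]{k!}}\Big(\frac{n}{k-1}\Big)^{1-1/k}\log n .
\]
We also determine $\log f(n,k)$ up to an absolute constant factor for all
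$2\le k\le n$. In particular, $2^{\Omega(n)}$ quotients are possible
if and only if the alphabet has $n^{\Omega(1)}$ letters.
\end{abstract}

\section{Introduction}

A \emph{subword} of a word is obtained by deleting some of its letters, and the
\emph{subword-closure} $\sw L$ of a language $L$ consists of all subwords of
words of $L$. This closure is always regular~\cite{Hai69}, and it is used in
verification as an over-approximation of $L$. We ask how large its minimal
automaton can be when $L$ has an $n$-state deterministic automaton over $k$ letters.

The question was first studied for alphabets that grow with $n$.
Gruber, Holzer and Kutrib~\cite{GHK09} proved the lower bound
$2^{\Omega(\sqrt n\log n)}$, and Okhotin~\cite{Okh10} proved $2^{n/2-2}$.
Brzozowski, Jir\'askov\'a and Zou~\cite{BJZ} found the tight bound $2^{n-2}+1$.
Their witnesses for prefix-, suffix- and factor-closure are binary, but their
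witness for subword-closure has $n-2$ letters. Karandikar, Niewerth and
Schnoebelen~\cite{KNS16} showed that this bound cannot be met with fewer letters.
For fixed alphabets, the best lower bounds that we know of are
$2^{\sqrt{2n+30}-6}$ for three letters~\cite{Okh10} and $2^{\Omega(n^{1/3})}$
for two letters~\cite{KNS16}. To our knowledge, no upper bound of the form
$2^{o(n)}$ was known, even for two letters.

Here we find the order of the exponent for every alphabet size, and its leading
constant for every fixed alphabet size. For example, the complexity of
subword-closure of binary languages is $n^{(1+o(1))\sqrt{n/2}}$.

Several of our tools are known. The upper bound for fixed alphabets uses the arch
factorization of H\'ebrard~\cite{Heb91}, applied recursively to smaller and smaller
alphabets. Karandikar, Kufleitner and Schnoebelen~\cite{KKS15} used such a
recursion to estimate the index of Simon's congruence. Describing a set by the
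answers to adaptive questions, few of them positive, is in the spirit of Kleitman
and Winston~\cite{KlWi82}. The upper bound for growing alphabets uses Kraft's
inequality and the greedy argument of Vitali's covering lemma.
Everything that we need is proved below.

\section{Quotient Complexity}

Let $\Sigma$ be an alphabet with $k$ letters. The \emph{quotient} of
$L\subseteq\Sigma^*$ by a word $w$ is $L_w=\{x\mid wx\in L\}$. The number
$\kappa(L)$ of distinct quotients is the \emph{quotient complexity} of $L$; it equals
the size of the minimal complete deterministic finite automaton (dfa) for $L$.
A \emph{partial} dfa may have missing transitions, and is completed by adding one
state. A nondeterministic finite automaton (nfa) may have several initial states.
We put
\[
 f(n,k)=\max\{\kappa(\sw L)\mid L\subseteq\Sigma^*,\ \kappa(L)\le n\}.
\]
Logarithms are to base 2, powers of two include $1$, and $n$ is assumed to be large.
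The letter $C$ stands for absolute constants, not always the same.

Consider an nfa for $L$ with at most $n$ states, all reachable. We call its strongly
connected components simply \emph{components}. A component $p\ne q$ is a
\emph{predecessor} of $q$ if $q$ can be reached from $p$. Let $\Delta_q$ be the set of
letters that label no transition inside $q$.

A state is \emph{alive} after $w$ if some word having $w$ as a subword leads to it
from an initial state. Let $S(w)$ be the set of components whose states are alive
after $w$. Then $S(\epsilon)$ contains all components, and $S(wa)$ consists of the
components reachable from the target of an $a$-transition that starts in $S(w)$.
The set $S(w)$ is closed under reachability and determines the quotient $(\sw L)_w$.
Also $S(wa)\subseteq S(w)$, so a shortest word with a given set has length at most $n$.
Hence it suffices to count the sets $S(w)$ with $|w|\le n$.

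\begin{remark}\label{rem:die}
Let $q\in S(w)$. If $a\notin\Delta_q$, then $q\in S(wa)$.
If $a\in\Delta_q$ and $S(w)$ contains no predecessor of $q$, then $q\notin S(wa)$.
\end{remark}

Fix $w$, and let $S_t$ be the set belonging to its prefix of length $t$.
A component $q$ \emph{dies} at position $t$ if $q\in S_{t-1}\setminus S_t$.
It is \emph{exposed} at the least $t$, if any, for which $S_t$ contains no
predecessor of $q$.

A \emph{segment} is an interval $(t,t']$ of positions of $w$, and its \emph{alphabet}
is the set of letters occurring in it. A segment is \emph{unary} if its alphabet has
at most one letter. A component $q$ is \emph{queried} in the segment if it is exposed
at a position of the segment and some letter of $\Delta_q$ occurs in the segment.
It is a \emph{survivor} of the segment if, moreover, $q\in S_{t'}$.
By Remark~\ref{rem:die}, a survivor dies at the first occurrence of a letter of
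$\Delta_q$ after its exposure, if there is one; no such occurrence lies in the segment.

\begin{proposition}\label{prop:query}
There is a procedure that computes $S_{t'}$ from $S_t$ and the alphabet of $(t,t']$
by asking, once for each queried component, whether it is a survivor.
\end{proposition}

\begin{proof}
Go through $S_t$, taking predecessors first. Keep $q$ if one of its predecessors has
been kept, or if no letter of $\Delta_q$ occurs in the segment. Otherwise, discard $q$
if $S_t$ contains no predecessor of $q$. These decisions are correct by
Remark~\ref{rem:die}. The remaining case arises exactly when $q$ is queried,
and then we ask.
\qed
\end{proof}

\section{Subword-Closure}

\begin{theorem}[Subword-Closure]\label{thm:main}
The function $f$ satisfies the following.\\
1. If $k\ge2$ is fixed, then
\[
 \log f(n,k)=\frac{1}{\sqrt[k]{k!}}\Big(\frac{n}{k-1}\Big)^{1-1/k}
 \big(\log n+O(\log\log n)\big).
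\]
2. If $2\le k\le\log n$, then
$\displaystyle\log f(n,k)=\Theta\Big(\frac{n^{1-1/k}\log n}{k^2}\Big)$.\\[1ex]
3. If $\log n\le k\le n$, then
$\displaystyle\log f(n,k)=\Theta\Big(\frac{n\log(2k/\log n)}{\log n}\Big)$.\\[1ex]
The constants in parts 2 and 3 are absolute.
All the upper bounds remain true for languages accepted by nfa's with $n$ states.
\end{theorem}

We prove the upper bounds in Sections~\ref{sec:fixed} and~\ref{sec:all},
and their tightness in Section~\ref{sec:witness}.
For fixed $k$ we write $T_0=(k!\,n/(k-1))^{1/k}$, so that the main term in part~1
is $(T_0^{k-1}/k!)\log n$.

\begin{corollary}[Alphabet Size and Reversal]\label{cor}
1. We have $f(n,k)=2^{\Omega(n)}$ if and only if $k=n^{\Omega(1)}$.\\
2. If $L$ is a subword-closed language over $k$ letters with $\kappa(L)\le n$, then its
reverse $L^R$ satisfies the upper bounds of Theorem~\ref{thm:main}
with $\kappa(L^R)$ in place of $f(n,k)$.
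\end{corollary}

\begin{proof}
1. The expression in part~2 of the theorem is $O(n/\log n)$, and the one in part~3 is
$\Omega(n)$ exactly when $\log k=\Omega(\log n)$. For $k>n$ use the bound of~\cite{BJZ}.

2. The language $L^R$ is its own subword-closure and has an nfa with $n$ states.
\qed
\end{proof}

\section{Upper Bound for Fixed Alphabets}\label{sec:fixed}

Let $k$ be fixed and $|w|\le n$. We divide $w$ into segments in many ways,
so that each component is a survivor in at most one of the divisions.
One of the divisions then gives a short description of $S(w)$.

Define a tree of segments whose root is $w$. A unary node is a leaf.
From any other node $v$, repeatedly remove the shortest suffix that contains all the
letters of $v$, for as long as possible. This gives
\[
 v=u_d\,(b_{d-1}u_{d-1})\cdots(b_1u_1)(b_0u_0),
\]
where the $b_i$ are letters, each $b_iu_i$ contains all the letters of $v$, and each
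$u_i$ misses one of them. The children of $v$ are $u_0,\dots,u_d$.
The tree has depth at most $k-1$. The root has \emph{rank} $0$,
and if $v$ has rank $\rho$, then $u_i$ has rank $\rho+i$.

For an integer $\tau\ge0$, divide $w$ recursively, starting at the root.
A leaf is one segment. For any other node $v$, of rank $\rho\le\tau$, let $m=\tau-\rho$.
If $m<d$, the part of $v$ before $b_mu_m$ is one segment, which we call \emph{long}.
Each remaining $b_i$ is a segment, and each remaining child, which has rank at most
$\tau$, is divided recursively. A node is identified by the indices on its path from
the root, so the number of nodes of rank at most $\tau$ is at most
\[
 P_\tau=\sum_{e=0}^{k-1}\binom{\tau+e}{e}=\binom{\tau+k}{k-1}.
\]
Thus there are at most $3P_\tau$ segments, of which at most $P_\tau$ are leaves.

\begin{lemma}\label{lem:once}
If $\sigma_\tau$ is the total number of survivors of the long segments in the
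division for $\tau$, then $\sum_{\tau\ge0}\sigma_\tau\le n$.
\end{lemma}

\begin{proof}
Let $q$ be a survivor of the long segment of $v$. Then $q$ is exposed in $v$ before
$b_mu_m$. It dies in $b_mu_m$, because this word contains all the letters of $v$,
and hence a letter of $\Delta_q$. So $v$ is the smallest node that contains both the
position where $q$ is exposed and the position where it dies, and the latter position
determines $m$. Therefore $q$ determines $\tau=\rho+m$.
\qed
\end{proof}

Let $T=\lceil T_0\rceil$. Since $\sum_{\tau<T}P_\tau\le\binom{T+k}{k}$,
some $\tau<T$ satisfies
\[
 \sigma_\tau+P_\tau\le Y,\quad\text{where}\quad
 Y=\frac1T\left(n+\binom{T+k}{k}\right)
  =\big(1+O(1/T)\big)\frac{T_0^{k-1}}{(k-1)!}.
\]
By Proposition~\ref{prop:query}, the following data determine $S(w)$.
\begin{itemize}
\item The number $\tau$ and the list of segments, each given by its kind and its alphabet.
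There are $2^{O(Y)}$ possibilities.
\item The lengths of the leaves. These are at most $P_\tau$ numbers with sum at most $n$,
so they can be written as a binary string of length $n+P_\tau$ with $P_\tau$ ones.
\item The answers for the long segments. No component is queried twice, so after padding
they form a binary string of length $n$ with $\sigma_\tau$ ones.
\end{itemize}
The two strings together have length at most $3n$ and at most $Y$ ones,
which leaves at most $(3en/Y)^Y$ possibilities.
Since $\log(n/Y)=(\log n)/k+O(1)$, we get
\[
 \log\kappa(\sw L)\le Y\log(n/Y)+O(Y)=\frac{T_0^{k-1}}{k!}\big(\log n+O(1)\big).
\]
This is the upper bound in part~1 of Theorem~\ref{thm:main}.

\section{Upper Bounds for Arbitrary Alphabets}\label{sec:all}

The description above spends $\log(n/Y)$ bits on each survivor, which is too much
when $k$ is large. We now add to each segment some information that helps to
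predict the answers.

Let $E=3k\log n$ and $|w|\le n$. A \emph{guide} for a segment is a function
$\gamma:\Sigma\to\{0,\dots,n\}$ that is positive exactly on the alphabet of the segment.
For a queried component $q$, put
\[
 \pi_q=\tfrac12\big(\max\{\gamma(a)\mid a\in\Delta_q\}\big)^{-2}.
\]
The \emph{charge} of $q$ is $\log(1/\pi_q)$ if $q$ is a survivor, and $2\pi_q$ otherwise.
Components that are not queried have charge $0$.
The \emph{cost} of a unary segment is $E$. The cost of any other segment is $E$ plus the
least total charge over all guides. Let $\Phi(t)$ be the least total cost of a division
of the first $t$ positions of $w$ into segments.

\begin{lemma}\label{lem:kraft}
If $\Phi(|w|)\le I$ for all $w$ with $|w|\le n$, then $\kappa(\sw L)\le3\cdot2^I$.
\end{lemma}

\begin{proof}
Consider a random process that holds a set of components, initially $S(\epsilon)$.
In each round it takes one of three actions, each with probability $1/3$.
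It stops; or it applies $a^m$ to its set, for uniformly random $a\in\Sigma$ and
$m\in\{1,\dots,n\}$; or it picks $\gamma$ uniformly at random and runs the procedure of
Proposition~\ref{prop:query}, answering ``yes'' for $q$ with probability $\pi_q$.
We have $\log(3kn)\le E$, $\log(3(n+1)^k)\le E$, and $-\log(1-\pi)\le2\pi$ for
$0\le\pi\le1/2$. Hence the process stops with the set $S(w)$ with probability at least
$2^{-\Phi(|w|)}/3$. For distinct sets these events are disjoint.
\qed
\end{proof}

Fix $w$, and let $N=\lfloor\Phi(|w|)/(3E)\rfloor$.
For $0\le i\le N$, let $t_i$ be the least $t$ with $\Phi(t)\ge3Ei$.
Since $\Phi(t+1)\le\Phi(t)+E$, we have $\Phi(t_i)<3Ei+E$.
For $1\le i\le N$, call $(t_{i-1},t_i]$ \emph{block} $i$.
A segment made of $s\ge1$ consecutive blocks has cost more than $3Es-E\ge Es+E$.
Consequently:
\begin{equation}\label{eq:blocks}
 \begin{array}{l}
 \text{every block contains at least two different letters, and}\\
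 \text{$s$ consecutive blocks have total charge at least $Es$ under every guide.}
 \end{array}
\end{equation}
We bound $N$ by finding many such segments on which each component has
small total charge.

\begin{lemma}\label{lem:windows}
Let $N\ge1$, and let $D>0$ be a real number.\\
1. If $D\ge1$, then $EN\big(\log N-(k-1)\log D-5k-2\big)\le Cn\log(2D)/D$.\\
2. If $D\le1$, then $EN\big(\log N-6kD-2\big)\le Cn\log(2/D)$.
\end{lemma}

\begin{proof}
Put $\psi=\log(2D)/D$ if $D\ge1$, and $\psi=\log(2/D)$ if $D\le1$.

For a letter $a$, split $\{1,\dots,N\}$ into intervals, called \emph{$a$-gaps}, by
starting a new interval at each block that contains $a$.
Suppose that $x$ is the $b_a(x)$-th element of its $a$-gap, and that this gap has
$g_a(x)$ elements. Let $\ell_a(x)$ be the largest power of two not exceeding $b_a(x)$.

A \emph{window} $(x,s)$, where $s\le x\le N$ and $s$ is a power of two, is the segment
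made of the blocks $x-s+1,\dots,x$. If it contains $a$, then $b_a(x)\le s$.
We give it the guide with $\gamma(a)=s/\ell_a(x)$ for the letters that it contains.
There are at least $\log N!\ge N(\log N-2)$ windows.

\medskip\noindent\emph{Crowded stems.}
Fix a letter $a$. A \emph{stem} is an initial part of an $a$-gap whose length is a power
of two. The \emph{$a$-stem of $x$} is the stem of length $\ell_a(x)$ in the gap of $x$.
A stem of length $\ell$ is the $a$-stem of at most $\ell$ numbers.
Stems of one gap are nested and different gaps are disjoint, so the stems contained in
an interval of $m$ integers have total length at most $2m$.

Let $\Lambda=\ln(2+1/D)$, and let $\lambda$ be a power of two.
The \emph{halo} of a stem with first element $z$ and length $\ell$ is the interval
$[z-2\lambda\ell,z+2\lambda\ell]$. Starting with all stems, we remove some of them in rounds.
In one round, go through the remaining stems from longest to shortest, and remove each
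stem whose halo is disjoint from the halos of those already removed in this round.

Every stem present at the start of the round lies in
$[z'-4\lambda\ell',z'+5\lambda\ell')$ for some stem removed in the round, with first element
$z'$ and length $\ell'$. So the round removes at least the fraction $1/(18\lambda)$ of the
total length. The stems left after $\lceil18\lambda^2\Lambda\rceil$ rounds are called
\emph{$\lambda$-crowded}. Their total length is at most $2Ne^{-\lambda\Lambda}$.
Each point lies in the halos of at most $\lceil18\lambda^2\Lambda\rceil$ stems that are not
$\lambda$-crowded.

\medskip\noindent\emph{Good windows.}
A window $(x,s)$ is \emph{bad} if, for some letter $a$,
\begin{enumerate}
\item[(i)] $b_a(x)\le s<Dg_a(x)$, or
\item[(ii)] $\lambda=s/\ell_a(x)\ge1$ and the $a$-stem of $x$ is $\lambda$-crowded.
\end{enumerate}
Otherwise it is \emph{good}. The number of windows satisfying (ii) is at most
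\[
 k\sum_\lambda2Ne^{-\lambda\Lambda}\le4kNe^{-\Lambda}\le kN\min(2,4D).
\]
For (i), we count all pairs $(x,s)$ with $s$ a power of two, also those with $s>x$.
The number of powers of two in $[b,Dg)$ is at most the number of $i\ge0$ with $2^ib<Dg$.
Summing over $b=1,\dots,g$ and over the gaps, we see that one letter accounts for at most
$N\sum_{i\ge0}\min(1,D2^{-i})$ pairs. This is at most $2DN$, and for $D\ge1$ it is at most
$N(\log D+3)$.

By~(\ref{eq:blocks}), for each $x$ there are two letters with $b_a(x)=1$, and both satisfy (i)
for all $s<D$. So for $D\ge1$ at least $N\log D$ pairs have been counted twice.
It follows that the number $W$ of good windows satisfies
\begin{equation}\label{eq:W}
 \frac WN\ge
 \begin{cases}
  \log N-(k-1)\log D-5k-2&\text{if }D\ge1,\\
  \log N-6kD-2&\text{if }D\le1.
 \end{cases}
\end{equation}

Give the window $(x,s)$ the weight $1/s$. By~(\ref{eq:blocks}), the weighted sum of all charges
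in good windows is at least $EW$. We show that each component $q$ contributes $O(\psi)$
to this sum. Then $EW\le Cn\psi$, and the lemma follows from~(\ref{eq:W}).

We may assume that $q$ is exposed in a block, say block $y$. Choose $a^-\in\Delta_q$ in the
last block among $1,\dots,y$ that contains a letter of $\Delta_q$, and $a^+\in\Delta_q$ in the
first such block among $y,\dots,N$, whenever these blocks exist.
A window in which $q$ is queried contains block $y$, and it contains $a^-$ or $a^+$.

\medskip\noindent\emph{Windows where $q$ is queried and is not a survivor.}
Fix $a\in\{a^-,a^+\}$ and a power of two $\lambda$. Consider such good windows $(x,s)$ with
$\gamma(a)=\lambda$. In each of them the charge is at most $\lambda^{-2}$.
Since (i) fails, $\lambda\ge D$. Since (ii) fails, the $a$-stem of $x$ is not $\lambda$-crowded.
If this stem has first element $z$ and length $\ell$, then $z\le x<z+2\ell$ and
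$x-\lambda\ell<y\le x$, so its halo contains $y$.

Thus at most $\lceil18\lambda^2\Lambda\rceil$ stems occur, and one of length $\ell$ gives at most
$\ell$ windows, each of weight $1/(\lambda\ell)$. The contribution is at most
$\lceil18\lambda^2\Lambda\rceil\lambda^{-3}=O(\Lambda/\lambda)$.
Summing over $\lambda\ge\max(1,D)$ gives $O(\Lambda/\max(1,D))=O(\psi)$.

\medskip\noindent\emph{Windows where $q$ is a survivor.}
Here no letter of $\Delta_q$ occurs in the blocks $y+1,\dots,x$. Hence the window contains $a^-$,
the number $x$ lies in the $a^-$-gap of $y$, and $a^-$ maximizes $\gamma$ on $\Delta_q$.
Let $g$ be the size of this gap, and $b=b_{a^-}(x)$. Then $b\le m$, where $m=\min(s,g)$,
and the charge is at most $3+2\log(s/b)$. Since (i) fails, $s\ge Dg$.
For a fixed $s$, the contribution is at most
\[
 \frac1s\sum_{b=1}^m\Big(3+2\log\frac sb\Big)\le\frac ms\Big(7+2\log\frac sm\Big).
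\]
Values $s<g$ occur only if $D<1$; there are at most $\log(2/D)$ of them, and each contributes at
most $7$. Over the powers of two $s\ge g\max(1,D)$, the right-hand side sums to
$O(\log(2D)/D)$ if $D\ge1$, and to $O(1)$ if $D\le1$. The total is $O(\psi)$.
\qed
\end{proof}

We can now prove the upper bounds in parts 2 and 3 of Theorem~\ref{thm:main}.
If $k\ge n^{1/4}$, the bound $2^n$ suffices. Otherwise $E$ is within the claimed bounds, and
$\Phi(|w|)<3E(N+1)$. By Lemma~\ref{lem:kraft}, it remains to bound $EN$.

Suppose that $2\le k\le(\log n)/20$. If $N\le n^{1-1/k}/k^3$, we are done.
Otherwise take $D=n^{1/k}/2^{20}\ge1$. Then
\[
 \log N-(k-1)\log D-5k-2\ge20(k-1)-3\log k-5k-2\ge k,
\]
and Lemma~\ref{lem:windows} gives $EN\le Cn\log(2D)/(kD)=O(n^{1-1/k}(\log n)/k^2)$.

Suppose that $(\log n)/20<k<n^{1/4}$. If $N\le\sqrt n$, then $EN\le3n^{3/4}\log n$.
Otherwise take $D=(\log n)/(24k)<1$. Then $\log N-6kD-2\ge(\log n)/8$,
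and Lemma~\ref{lem:windows} gives
\[
 EN=O\Big(\frac{n\log(48k/\log n)}{\log n}\Big).
\]
For $k\ge\log n$ this is the bound of part~3. For $(\log n)/20<k\le\log n$ it is $O(n/\log n)$,
which is the bound of part~2 in that range.

\section{Witness Languages}\label{sec:witness}

Let $\Sigma_j=\{a_1,\dots,a_j\}$. Fix an integer $h\ge1$, and let $V=2^h$.
Our witnesses store many numbers from $\{0,\dots,V\}$. Each number is kept as a delay along
a single path, so that storing it costs about one state for each unit of time.

A \emph{$j$-memory with $r$ registers} consists of a partial dfa over $\Sigma_j$ with all states
reachable, distinct states $p_{i,\ell}$ for $1\le i\le r$ and $1\le\ell\le V$, called \emph{ports},
and a word $w(y)\in\Sigma_j^*$ for each $y\in\{0,\dots,V\}^r$, such that
\[
 p_{i,\ell}\text{ is alive after }w(y)\quad\Longleftrightarrow\quad\ell\le y_i .
\]
We call $y_i$ the \emph{value} of register $i$, and write $|\cM|$ for the number of states of a
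memory $\cM$. A single state with the word $\epsilon$ is a memory with no registers.
The path $p_{1,V}\to p_{1,V-1}\to\dots\to p_{1,1}$, with initial state $p_{1,V}$, all transitions
on $a_1$, and $w(y)=a_1^{V-y}$, is a $1$-memory with one register.

Given a word $w$, the \emph{reach} of a state is the longest prefix of $w$ after which the state is
alive. Reaches are computed greedily. A transition on $a$ from another state $p$ contributes the
reach of $p$, extended by one letter if the next letter of $w$ is $a$.
A state takes the longest contribution, and then extends it as far as its loops allow.

\begin{lemma}\label{lem:step}
Let $j\ge2$ and $d\ge1$. Let $\cM_0,\dots,\cM_d$ be $(j-1)$-memories with $r_0\ge0$ and
$r_1,\dots,r_d\ge1$ registers. Then there is a $j$-memory with $r_0+\dots+r_d$ registers whose
number of states is at most
\[
 \sum_{i=0}^d|\cM_i|+\sum_{i=1}^dr_i\big((1+2/h)\,i+Ch^3V\big).
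\]
\end{lemma}

\begin{proof}
Write $a=a_1$, $c=a_j$, and $B=h^2$. For $1\le e\le h$, let $z_e=ac^{2^e+1}$.
Let $Z_i=z_1\cdots z_e$, where $e\in\{1,\dots,h\}$ is largest such that $B2^e$ divides $i-1$;
if there is no such $e$, let $Z_i=\epsilon$. In particular, $Z_1=z_1\cdots z_h$.
If $w_i$ is the word of $\cM_i$ for the desired values, the word of the new memory is
\[
 w=c\,(w_dcZ_d)\cdots(w_2cZ_2)(w_1cZ_1)\,w_0 .
\]
The \emph{time} of a prefix is the number of $c$'s in it, and the time of a state is the time of its
reach. Let $t_i$ be the time of the prefix preceding $w_i$. These numbers do not depend on the
values, $t_d=1$, and $t_0$ is the time of $w$. For $i\ge1$,
\begin{equation}\label{eq:time}
 t_0-t_i\le i+\sum_{e=1}^h\Big\lceil\frac{i}{B2^e}\Big\rceil2^{e+1}\le(1+2/h)\,i+4V .
\end{equation}
A \emph{waiting state} has a loop on every letter of $\Sigma_{j-1}$.
A $c$-transition from a waiting state of time $t<t_0$ contributes the prefix that ends with the
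$(t+1)$-st $c$.

\medskip\noindent\emph{Entering the memories.}
Take a path of waiting states $s_0,\dots,s_{t_0-1}$ joined by $c$-transitions, with $s_0$ initial.
State $s_t$ has time $t$. For $0\le i\le d$, add a $c$-transition from $s_{t_i-1}$ to the initial state
of $\cM_i$. It contributes exactly the prefix preceding $w_i$.
No transition inside $\cM_i$ is on $c$. Hence the reach of a port of $\cM_i$ ends at the end of
$w_i$ if the port is alive after $w_i$ in $\cM_i$, and stops short of the end of $w_i$ otherwise.
In particular, the ports of $\cM_0$ serve as ports of the new memory.

A state $s_t$ may have two $c$-transitions. To restore determinism, replace it by two states that are
exchanged by $a$ and have loops on the other letters of $\Sigma_{j-1}$, and give one of the two
transitions to each. This changes no reach. By~(\ref{eq:time}), this part uses at most
$2t_0=O(dV)$ states, which is $O(V)$ for each register of $\cM_1,\dots,\cM_d$.

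\medskip\noindent\emph{Merging the ports of a register.}
Consider a register of $\cM_i$ with $i\ge1$, and let $y$ be its value.
A waiting state \emph{holds} $v$ with \emph{base} $t$ if its time is $t+v$, where $t$ does not depend on
the values. From each port of the register add a $c$-transition to a new waiting state.
The state attached to port $\ell$ holds $1$ if $\ell\le y$, and $0$ otherwise, with base $t_i$.

We add these $V$ numbers in stages $e=1,\dots,h$. Let $R=2^{e-1}$.
Before stage $e$ there are $V/R$ waiting states with a common base $t$.
The $m$-th of them holds the number of $\ell\le y$ with $(m-1)R<\ell\le mR$.
Let $t'$ be the time of the prefix preceding the first $z_e$ after $w_i$; it will be the next base.
We have $t'>t$, because $w_i$ is followed by $c$, and for $e>1$ every $z_e$ is preceded by $z_{e-1}$.
From the start of $w_i$ to this $z_e$ there are at most $B2^e$ factors $w_{i'}c$, and at most
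$2^{e-e'}$ copies of $z_{e'}$ for each $e'<e$. Hence $t'-t\le(B+2h)2^e$.

Group the states in consecutive pairs. If the first state of a pair holds $u$ and the second holds
$v$, then $u,v\le R$, and $v>0$ implies $u=R$. Create a new waiting state $p$.
Join the first state to $p$ by a path of $t'-t$ transitions on $c$, whose inner states are waiting
states. This path contributes the time $t'+u$.

Join the second state to $p$ by a path of $t'-t+R$ transitions on $c$.
Its last $R$ inner states have no loops, and its other inner states are waiting states.
The reach of the first state without loops ends with the $(t'+v)$-th $c$.
If $v=0$, the next letter is the $a$ of $z_e$, and the path contributes the time $t'$.
If $v>0$, the next $R$ letters are $c$'s of $z_e=ac^{2R+1}$, and the path contributes the time $t'+v+R$.

In both cases $p$ holds $u+v$ with base $t'$. All the times involved are at most $t'+2R<t_0$.
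Each stage uses $O(h^2V)$ states, so all the stages use $O(h^3V)$.

\medskip\noindent\emph{The new ports.}
After the last stage, a waiting state $q_0$ holds $y$ with a base $t$, where $t_i\le t<t_0-V$.
Append a path of waiting states $q_1,\dots,q_{t_0-t-1}$ joined by $c$-transitions.
State $q_m$ has time $\min(t+m+y,t_0)$, and a waiting state is alive after $w$ exactly when its time is
$t_0$. So $q_{t_0-t-\ell}$ is alive if and only if $\ell\le y$, and we take it as port $\ell$.
The length of this path is bounded by~(\ref{eq:time}).

No state has two transitions on the same letter, and the numbers of states add up to the stated bound.
\qed
\end{proof}

For a vector $x$ of non-negative integers, let $\|x\|$ be the sum of its coordinates and $\nu(x)$ the
number of its non-zero coordinates. A set of such vectors is a \emph{down-set} if it is closed under
decreasing coordinates.

\begin{proposition}\label{prop:witness}
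Let $k\ge2$ and $h\ge1$, and let $X\subseteq\mathbb N^{k-1}$ be a finite non-empty down-set.
Then there is a language $L\subseteq\Sigma_k^*$ with $\log\kappa(\sw L)\ge h|X|$ and
\begin{equation}\label{eq:size}
 \kappa(L)\le\sum_{x\in X}\Big((1+2/h)\|x\|+Ch^32^h\big(\nu(x)+1\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We first show, by induction on $j$, that every finite non-empty down-set $X'\subseteq\mathbb N^{j-1}$ has
a $j$-memory with $|X'|$ registers and at most
\[
 \sum_{x\in X'}\big((1+2/h)\|x\|+Ch^3V\nu(x)+V\big)
\]
states. For $j=1$, use the $1$-memory given above. For $j\ge2$, split $X'$ according to the last
coordinate into non-empty down-sets $X_0,\dots,X_d\subseteq\mathbb N^{j-2}$.
If $d=0$, keep the memory of $X_0$. Otherwise apply Lemma~\ref{lem:step} to the memories of
$X_0,\dots,X_d$.

For $X$ itself, modify the last step: use the memories of $X_0,\dots,X_d$ as $\cM_1,\dots,\cM_{d+1}$,
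and let $\cM_0$ have no registers. This costs $O(h^3V)$ more states for each of the $r=|X|$ registers.
Now $w(y)$ ends with $c=a_k$, and port $1$ of each register is the last state of a path $q_0,q_1,\dots$
as in Lemma~\ref{lem:step}.

Let $a=a_1$, and choose distinct words $\phi_1,\dots,\phi_r\in\{a,c\}^{\lceil\log r\rceil}$.
From port $1$ of register $i$, add a path labelled $c\,c^Va\phi_i$ to a single final state.
Let these paths share their states along common suffixes of the $\phi_i$.
This adds $O(rV)$ states and keeps the automaton deterministic.
Its language $L$ satisfies~(\ref{eq:size}).

Consider a word $w(y)c^Vu$. In it, port $1$ of register $i$ has time $t_0-1+y_i$, so the state that
follows this port has the reach $w(y)c^{y_i}$. Hence $w(y)c^Vu\in\sw L$ if and only if
$c^{V-y_i}u$ is a subword of $c^Va\phi_i$ for some $i$.
Take $u=c^\ell a\phi_m$. Then $a\phi_m$ has to be a subword of $a\phi_i$, which forces $i=m$.
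So the condition holds if and only if $\ell\le y_m$.
It follows that the quotients of $\sw L$ by the $(V+1)^r$ words $w(y)c^V$ are pairwise distinct.
\qed
\end{proof}

We now prove that the three bounds of Theorem~\ref{thm:main} are tight.
A finite down-set contains down-sets of all smaller sizes, since a maximal element can always be removed.

1. Let $k$ be fixed, $X=\{x\mid\|x\|\le T\}$, and $h=\lfloor\log T-4\log\log T\rfloor$. Then
\[
 |X|=\binom{T+k-1}{k-1},\qquad
 \sum_{x\in X}\|x\|=(k-1)\binom{T+k-1}{k},\qquad
 h^32^h\le\frac{T}{\log T}.
\]
The right-hand side of~(\ref{eq:size}) is $(1+O(1/\log T))(k-1)T^k/k!$, which is at most $n$ for a
suitable integer $T=(1-O(1/\log n))T_0$. For this $T$,
\[
 \log f(n,k)\ge h|X|\ge\frac{T_0^{k-1}}{k!}\big(\log n-O(\log\log n)\big).
\]

2. Let $2\le k\le\log n$, $D=n^{1/k}\ge2$, and $h=\lceil(\log D)/2\rceil$. Then $h^32^h=O(D)$.
The down-set $\{0,\dots,\lceil D\rceil-1\}^{k-1}$ has at least $n/D$ elements, and each contributes
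$O(kD)$ to~(\ref{eq:size}). So it contains a down-set $X$ of size $\Omega(n/(kD))$ for which
$\kappa(L)\le n$. We get $h|X|=\Omega(n^{1-1/k}(\log n)/k^2)$.

3. Let $\log n\le k\le n$ and $\theta=k/\log n$. If $\theta<4$, use the witness of part~2 with
$\lfloor\log n\rfloor$ letters, and send the other letters to the empty state.
This gives $\Omega(n/\log n)$.

If $\theta\ge4$, let $m=\lceil2\log n/\log\theta\rceil$. Then $m\le2\log n$, and so $k/m\ge\sqrt\theta$.
Choose $m$ disjoint groups of $\lfloor(k-1)/m\rfloor$ coordinates. The $0$-$1$ vectors that have at most
one $1$ in each group, and none elsewhere, form a down-set with at least
$(k/m)^m\ge\theta^{m/2}\ge n$ elements. With $h=1$, each element contributes $O(m)$ to~(\ref{eq:size}).
So we can take $|X|=\Omega(n/m)=\Omega(n\log(2\theta)/\log n)$.
This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Table~\ref{tab} summarizes the bounds. For fixed $k$, the exponent is now known up to a factor
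$1+O(\log\log n/\log n)$. For growing $k$ we have determined it only up to a constant factor, and the
exact value of $f(n,k)$ for $2\le k<n-2$ remains open. We have not shown that the bounds on reversal in
Corollary~\ref{cor} are tight.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
$
\begin{array}{||l||c|c||}
\hline\hline
\text{alphabet size}&\text{earlier}&\text{Theorem~\ref{thm:main}}\\
\hline\hline
k=2&\Omega(n^{1/3})\text{ \cite{KNS16}}&\sim(n/2)^{1/2}\log n\\
\hline
k=3&\Omega(n^{1/2})\text{ \cite{Okh10}}&\sim(n^2/24)^{1/3}\log n\\
\hline
k\ge3\text{ fixed}&\Omega(n^{1/2})\text{ \cite{Okh10}}&\;\sim(k!)^{-1/k}(n/(k-1))^{1-1/k}\log n\;\\
\hline
2\le k\le\log n&-&\Theta(n^{1-1/k}(\log n)/k^2)\\
\hline
\log n\le k\le n\;&-&\Theta(n\log(2k/\log n)/\log n)\\
\hline
k\ge n-2&\;\log(2^{n-2}+1)\text{ \cite{BJZ}}\;&-\\
\hline\hline
\end{array}
$
\end{center}
\caption{Bounds on $\log f(n,k)$, the logarithm of the complexity of subword-closure.}
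\label{tab}
\end{table}

\end{document}
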